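\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\G{\Gamma}
\def\FF{\mathcal F}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corol}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{remark}{Remark}

\title{A direct proof of the graph bottleneck identity\\ for spanning forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-3em}
\begin{abstract}
Let $f_{ij}$ be the total weight of the in-forests of a weighted digraph in
which the tree containing $i$ has root~$j$. Chebotarev proved that
$f_{ij}\,f_{jk}\le f_{ik}\,f_{jj}$, with equality exactly when no path from $i$
to $k$ avoids~$j$. We derive this theorem from the definition of $f_{ij}$ by
means of one reversible move: a token advances along an arc of one subdigraph,
after swapping an arc with a second one if necessary. The proof uses no linear
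algebra, no infinite series, and no quoted results.
\end{abstract}

\section{Introduction}

A proximity measure $s_{ij}$ for the vertices of a digraph is called
\emph{transitional\/} \cite{Che11} if it has two properties for all $i,j,k$. The
first is the \emph{transition inequality\/}
$s_{ij}\,s_{jk}\le s_{ik}\,s_{jj}$. The second, the \emph{graph bottleneck
identity}, requires the two sides to be equal precisely when $j$ lies on all
paths from $i$ to~$k$. The main technical result of Chebotarev's paper
\cite[Theorem~5]{Che11}, first obtained in~\cite{Che08}, says that the weights
of in-forests form such a measure. It is what makes the logarithmic forest
distance a graph-geodetic metric.

The proof in \cite{Che11} has three stages. The matrix forest theorem
\cite{CheAga02} converts forest weights into entries of $(I+L)^{-1}$, where $L$
is the Laplacian matrix. A convergent matrix series converts these entries into
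weights of infinite sets of routes in an auxiliary digraph with loops. Finally,
the routes are cut at their first visit to~$j$. The last two stages can be
replaced by inequalities for inverse $M$-matrices \cite{MNST95}, or by Jacobi's
minor identity and the all minors matrix tree theorem~\cite{Chaiken82}. Each of
these approaches rests on a theorem linking forests with matrices, and
Chebotarev remarks that a direct bijective proof does not seem easy to find.

Section~\ref{s_main} gives such a proof, consisting of one lemma and a count.
The remaining sections are supplementary: Section~\ref{s_gap} evaluates the gap
in the transition inequality, and Section~\ref{s_cons} recovers the consequences
drawn in~\cite{Che11}.

The two halves of our move have known antecedents. Swapping two arcs with a
common tail is the device in Pitman and Tang's proof of the harmonic tree
formula \cite[Section~2]{PitmanTang18}. Allowing one cycle, and undoing a step
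by passing to the predecessor on that cycle, comes from the Ventcel--Freidlin
proof of the Markov chain tree theorem (see \cite[Section~3]{PitmanTang18}); it
is also familiar from rotor walks~\cite{Holroyd08}. The closest bijection on
pairs of forests that we know is Fraser's Red Hot Potato algorithm
\cite{Fraser21} for the forest form of Dodgson's identity, which corresponds to
the case $i=k$ of Proposition~\ref{p_gap} below. That algorithm combines three
sign-reversing involutions on digraphs with colored cycles. No signs are needed
here.

\smallskip
We now fix the notation. Throughout, $\G$ is a finite directed multigraph
without loops, with vertex set $V=\{1,\ldots,n\}$ and positive arc weights.
Paths and cycles are directed. A path repeats no vertex and may have length~$0$.
A spanning subdigraph is identified with its set of arcs $A$, and its
\emph{weight\/} $w(A)$ is the product of the arc weights, so that
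$w(\varnothing)=1$. Weights of families of objects are obtained by summation.

Call $A$ \emph{functional\/} if at most one of its arcs leaves each vertex. An
\emph{in-forest\/} is a functional set with no cycle. Following the arcs of an
in-forest from a vertex $v$, one stops at a vertex with no outgoing arc, the
\emph{root of\/}~$v$. The vertices with a common root make up a \emph{tree}. Let
$\FF^{ij}$ be the family of in-forests in which the root of $i$ is $j$, and let
$f_{ij}=w(\FF^{ij})$. The \emph{matrix of in-forests\/} is $F=(f_{ij})$.

\section{A reversible move shows that the forest measure is transitional}
\label{s_main}

\begin{thm}[Chebotarev]
\label{th_main}
For any digraph $\G$ and all $i,j,k\in V,$
\[
f_{ij}\,f_{jk}\le f_{ik}\,f_{jj},
\]
and equality holds if and only if every path from $i$ to $k$ contains~$j$.
\end{thm}

Fix $i,j,k$, not necessarily distinct. For an in-forest $B$, let $K(B)$ be the
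set of vertices whose root in $B$ is~$k$. The idea is to take $A\in\FF^{jj}$ and
$B\in\FF^{ik}$ and to send a token from $i$ along the arcs of $A$, keeping it
inside $K(B)$. When $A$ offers no suitable arc, it takes one from~$B$.

\begin{defin}
A \emph{state\/} is a triple $(A,B,v)$ of two sets of arcs (which may overlap)
and a vertex such that
\begin{itemize}
\item[(a)] $A$ is functional, has no arc leaving $j$, contains an $i\to v$ path,
and has no cycle avoiding~$v$;
\item[(b)] $B$ is an in-forest and $v\in K(B)$.
\end{itemize}
Its weight is $w(A)\,w(B)$. The state is \emph{initial\/} if $v=i$ and $A$ has
no cycle. It is \emph{final\/} if $v=j$, or if $v=k$ and $A$ has no arc from $k$
into $K(B)$.
\end{defin}

To \emph{swap at $v$\/} is to transfer the arc of $A$ leaving $v$, if any, to
$B$, and simultaneously the arc of $B$ leaving $v$, if any, to~$A$. A swap
preserves $w(A)\,w(B)$ and is its own inverse.

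\begin{defin}
The \emph{move\/} from a non-final state $(A,B,v)$ is as follows.
\begin{quote}
\emph{If $A$ has no arc from $v$ into $K(B)$, swap at~$v$. Then, in either case,
advance $v$ along the arc of $A$ that leaves it.}
\end{quote}
\end{defin}

The required arc exists: in a non-final state a swap occurs only if $v\ne k$,
and then $B$ has an arc leaving $v$ by~(b).

\begin{lemma}
\label{l_move}
The move is a weight-preserving bijection from the non-final states onto the
non-initial states.
\end{lemma}

\begin{proof}
We use the following observation twice.
\begin{itemize}
\item[$(*)$] In an in-forest, delete the arc leaving $v$, if any, and add either
nothing or an arc from $v$ to another tree of the original forest. The result is
an in-forest in which the heads of the deleted and added arcs keep their roots.
\end{itemize}
Indeed, the paths from these heads to their roots avoid $v$, so they are
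unchanged and the added arc closes no cycle.

\smallskip
\emph{The result is a state.} Let the move take $(A,B,v)$ to $(A',B',u)$. As
$v\ne j$, a swap at $v$ does not affect (a), so (a) holds for $(A',v)$. Since
the only arc of $A'$ leaving $v$ goes to $u$, (a) holds for $(A',u)$ too. If
there is no swap, then $B'=B$ and $u,v\in K(B')$. If there is a swap, then by
$(*)$, $B'$ is an in-forest with $u\in K(B')$ and $v\notin K(B')$. Thus
$(A',B',u)$ is a state of the same weight.

\smallskip
\emph{The result is non-initial and determines $(A,B,v)$.} If $A'$ has a cycle,
this cycle passes through $v$ and is therefore unique, and $v$ precedes $u$ on
it. If $A'$ has no cycle, then $u\ne i$ and $v$ precedes $u$ on the unique
$i\to u$ path in~$A'$. In both cases $(A',B',u)$ is non-initial and
determines~$v$. A swap took place if and only if $v\notin K(B')$, so $A$ and $B$
are determined as well.

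\smallskip
\emph{Every non-initial state $(A',B',u)$ is obtained.} Let $v$ be the
predecessor of $u$ on the cycle of $A'$ or, if there is no cycle, on its
$i\to u$ path. Then (a) holds for $(A',v)$, and $v\ne j$ because an arc of $A'$
leaves~$v$. If $v\in K(B')$, put $(A,B)=(A',B')$; the arc of $A$ from $v$ to $u$
leads into $K(B)$. Otherwise $v\ne k$, and we obtain $(A,B)$ from $(A',B')$ by
swapping at~$v$. By $(*)$, $B$ is then an in-forest, $v\in K(B)$, and $A$ has no
arc from $v$ into $K(B)$. In both cases $(A,B,v)$ is a non-final state that
moves to $(A',B',u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_main}]
There are finitely many states, so by Lemma~\ref{l_move} the initial states and
the final states have the same total weight. The initial states are the triples
$(A,B,i)$ with $A\in\FF^{jj}$ and $B\in\FF^{ik}$. The states with $v=j$ are the
triples $(A,B,j)$ with $A\in\FF^{ij}$ and $B\in\FF^{jk}$, since no cycle of $A$
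can pass through~$j$. Hence
\begin{equation}
\label{e_count}
f_{ik}\,f_{jj}=f_{ij}\,f_{jk}+\Delta,
\end{equation}
where $\Delta\ge0$ is the total weight of the final states with $v=k\ne j$.

In any such state, $A$ contains an $i\to k$ path, and this path avoids $j$
because no arc of $A$ leaves~$j$. Conversely, if $P$ is an $i\to k$ path
avoiding $j$, then $(P,\varnothing,k)$ is such a state. Thus $\Delta=0$ if and
only if every $i\to k$ path contains~$j$.
\end{proof}

\begin{remark}
Iterating the move gives an explicit bijection from the initial states onto the
final ones, by the path-following argument of Garsia and
Milne~\cite{GarsiaMilne81}. Indeed, by Lemma~\ref{l_move}, neither a forward run
from an initial state nor a backward run from a final state can repeat a state.
Here is a run with $(i,j,k)=(1,3,4)$, where $xy$ denotes an arc from $x$ to~$y$.
The second move creates a cycle in $A$ and the third removes it.
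\[
\begin{array}{c|l|l|l}
v & A          & B            & K(B)\\ \hline
1 & \{12\}     & \{21,13,34\} & \{1,2,3,4\}\\
2 & \{12\}     & \{21,13,34\} & \{1,2,3,4\}\\
1 & \{12,21\}  & \{13,34\}    & \{1,3,4\}\\
3 & \{13,21\}  & \{12,34\}    & \{3,4\}
\end{array}
\]
\end{remark}

\section{The gap in the transition inequality is a product of forest weights}
\label{s_gap}

Let $f$ be the total weight of all in-forests of~$\G$. For a fixed $j$, let
$g_{ik}=w(\FF^{ik}\cap\FF^{jj})$.

\begin{prop}
\label{p_gap}
If $k\ne j,$ then $f_{ik}\,f_{jj}-f_{ij}\,f_{jk}=f\,g_{ik}.$
\end{prop}

\begin{proof}
In a final state $(A,B,k)$, transfer the arc of $A$ leaving $k$, if any, to~$B$.
By (a), what remains of $A$ belongs to $\FF^{ik}\cap\FF^{jj}$. The enlarged $B$
is an in-forest, since the arc does not lead into $K(B)$. Conversely, given a
member of $\FF^{ik}\cap\FF^{jj}$ and an arbitrary in-forest, transferring the
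arc leaving $k$, if any, from the latter to the former yields a final state
with $v=k$. These operations are mutually inverse and preserve weight, so
$\Delta=f\,g_{ik}$ in~\eqref{e_count}.
\end{proof}

\begin{remark}
We claim no novelty for this formula, which is a case of Jacobi's minor identity
read through~\cite{Chaiken82}. It can also be checked quickly against the matrix
forest theorem \cite{CheAga02}, which states that $(I+L)F=F(I+L)=fI$. Here $L$
has zero row sums, and its off-diagonal $(x,y)$ entry is minus the total weight
of the arcs from $x$ to~$y$. Deleting the arcs that leave $j$ gives a digraph
whose Laplacian matrix $L_j$ is $L$ with row $j$ set to zero. Its matrix of
in-forests is $F_j=(g_{xy})$, and $F_j(I+L_j)=f_{jj}I$. For $k\ne j$ and the
standard basis vectors $e_j,e_k$, we have
\[
(I+L_j)\,Fe_k=f\,e_k+f_{jk}\,e_j .
\]
Multiplying by $F_j$ and using $g_{ij}=f_{ij}$ gives the formula again.
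\end{remark}

\section{On distances, out-forests, and undirected graphs}
\label{s_cons}

For completeness, we recall how \cite{Che11} passes from Theorem~\ref{th_main}
to a graph-geodetic distance.

\begin{corol}[of Theorem~\ref{th_main}]
\label{co_dist}
If $\G$ is strongly connected$,$ then
\[
d(i,j)=\tfrac12\ln\frac{f_{ii}\,f_{jj}}{f_{ij}\,f_{ji}}
\]
is a metric on $V,$ and $d(i,j)+d(j,k)=d(i,k)$ if and only if $j$ lies on all
$i\to k$ paths and all $k\to i$ paths.
\end{corol}

\begin{proof}
An $i\to j$ path belongs to $\FF^{ij}$, so all $f_{ij}$ are positive. Clearly,
$d$ is symmetric and $d(i,i)=0$. For $j\ne i$, the $i\to i$ path avoids $j$, so
Theorem~\ref{th_main} with $k=i$ gives $d(i,j)>0$. It remains to apply the
theorem to both terms on the right of
\[
d(i,j)+d(j,k)-d(i,k)
=\tfrac12\ln\frac{f_{ik}\,f_{jj}}{f_{ij}\,f_{jk}}
+\tfrac12\ln\frac{f_{ki}\,f_{jj}}{f_{kj}\,f_{ji}}.\qedhere
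\]
\end{proof}

An \emph{out-forest\/} is a set of arcs whose reversal is an in-forest of the
reversed digraph; it has the same trees and roots as that in-forest.

\begin{corol}[of Theorem~\ref{th_main}]
Theorem~\ref{th_main} and Corollary~\ref{co_dist} remain true

$1.$ for a digraph$,$ if $f_{ij}$ is the weight of the out-forests in which the
root of $j$ is $i;$

$2.$ for an undirected multigraph with positive edge weights$,$ if $f_{ij}$ is
the weight of the spanning rooted forests in which the root of $i$ is~$j$.
\end{corol}

\begin{proof}
For item~1, apply Theorem~\ref{th_main} to the reversed digraph and the triple
$(k,j,i)$. For item~2, turn each edge into a pair of opposite arcs of the same
weight. Orienting every tree towards its root matches the spanning rooted
forests with the in-forests of this digraph, and the paths correspond as well.
The proof of Corollary~\ref{co_dist} applies unchanged in both cases.
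\end{proof}

\end{document}
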